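\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Growth speeds that preserve limit shapes]{Two-dimensional growth speeds that preserve limit shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodin and Toninelli showed, under smoothness and non-degeneracy assumptions, that if the growth equation $\partial_th=v(\nabla h)$ preserves the equilibrium shapes of a surface tension $\sigma$, then $v$ has the Anisotropic KPZ signature $\det D^2v\le0$. We determine all speeds with this preservation property, assuming only that $\sigma$ is strictly convex and $v$ is continuous. They are the distributional solutions of $\sigma_{22}v_{11}-2\sigma_{12}v_{12}+\sigma_{11}v_{22}=0$, and they are locally Lipschitz saddle functions. Preservation then holds for viscosity solutions and for non-smooth shapes, facets included. If the allowed slopes form a polygon and $v$ is affine on its sides, it also holds, for all times, for shapes with frozen regions. An example shows that the condition on the sides cannot be omitted.
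\end{abstract}

\maketitle

\section{Introduction}

On large scales, the height of a randomly growing two-dimensional interface is expected to follow a Hamilton--Jacobi equation
\begin{equation}\label{HJ}
\partial_th=v(\nabla h),\qquad x\in\R^2,
\end{equation}
where $v(\rho)$ is the speed of a flat interface of slope $\rho$. Following Wolf \cite{Wolf}, models are divided into an Isotropic KPZ class, where $\det D^2v>0$, and an Anisotropic (AKPZ) class, where $\det D^2v\le0$ and fluctuations are predicted to be much smaller. An interface at equilibrium is described by another function of the slope, the surface tension $\sigma$: its macroscopic shape minimizes $\int\sigma(\nabla h)\,dx$. Many AKPZ dynamics send Gibbs measures to Gibbs measures. This raises the question studied here: for which pairs $(\sigma,v)$ does \eqref{HJ} send equilibrium shapes to equilibrium shapes?

\subsection{Earlier results on speeds and limit shapes}

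The link between this question and the AKPZ signature is due to Borodin and Toninelli. They proved \cite[Th.~2.1]{BT} that $\det D^2v(\rho)\le0$ if the Euler--Lagrange equation is preserved near a point where the shape has slope $\rho$. Their argument requires $\sigma$, $v$ and the shape to be $C^2$, with $D^2\sigma(\rho)$ positive definite and the Hessian of the shape non-zero. For dimer models they identified preservation with harmonicity of $v$ in the complex coordinate of Kenyon and Okounkov \cite{KO}. That equivalence concerns liquid slopes, and times at which the solution is still smooth. Chhita and Toninelli \cite{CT} later expressed the speed of domino shuffling with arbitrary periodic weights through the limit shape of the Aztec diamond. They showed that $\det D^2v<0$ at liquid slopes and that $\nabla v$ is discontinuous at gaseous ones.

For general smooth $\sigma$ with positive definite Hessian, Kenyon and Prause \cite{KP} showed that the intercept of the tangent plane of an equilibrium shape solves a linear elliptic equation. Written in the slope variable, it is
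\begin{equation}\label{LMA}
\{\sigma,v\}:=\sigma_{22}v_{11}-2\sigma_{12}v_{12}+\sigma_{11}v_{22}=0 .
\end{equation}
Along characteristics, \eqref{HJ} adds $tv$ to the intercept. So the role of \eqref{LMA} for smooth shapes and short times can be read off from their theorem. The same equation governs the vertical component of an infinitesimal bending of the graph of $\sigma$. In that context Pogorelov \cite[Ch.~IV]{Pog} proved the saddle property for Lipschitz bending fields of convex surfaces without flat pieces.

Smoothness is a real restriction. The general theory of random surfaces \cite{Sh} gives strict convexity of $\sigma$ but not differentiability. Dimer surface tensions have conical points \cite{KOS}, and limit shapes have facets and frozen regions. Hydrodynamic limits such as those of \cite{LT,Zh} are viscosity solutions of \eqref{HJ}.

\subsection{Preservation of shapes without smoothness}

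Our main result, Theorem \ref{main}, says that for every strictly convex $\sigma$ and every continuous $v$, equilibrium shapes are preserved if and only if \eqref{LMA} holds in the sense of distributions. The AKPZ signature follows with no regularity hypothesis. Sufficiency comes from an inequality valid for arbitrary initial data, also after shocks have formed: the surface energy that can be released inside a shrinking domain does not increase (Theorem \ref{excess}). Under a boundary condition on $v$, this covers frozen regions and all times (Corollary \ref{polygon}). For dimers with gaseous phases, harmonicity turns out to be insufficient: $v$ must be the real part of a \emph{single-valued} holomorphic function (Corollary \ref{dimer}).

Two points are not settled here. The rate at which the domain shrinks is shown to be optimal only for smooth $\sigma$ (Proposition \ref{smooth}). Also, while the boundary condition cannot be omitted (Section \ref{examples}), we do not prove that it is necessary for every $\sigma$.

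\section{Equilibrium shapes and compatible speeds}

Throughout, the set $N\subset\R^2$ of allowed slopes is convex, with non-empty interior $N^\circ$. The functions $\sigma,v:N\to\R$ are continuous, and $\sigma$ is strictly convex in $N^\circ$. Some assumption of this kind is needed, since for $\sigma\equiv0$ every $v$ preserves equilibrium shapes.

A Lipschitz function \emph{has slopes in $K$} if its gradient lies in $K$ almost everywhere. A \emph{profile} is a Lipschitz function with slopes in a compact subset of $N$. The \emph{excess} of a profile $h$ in an open set $\Omega$ is
\[
\E(h;\Omega)=\sup_u\int\big[\sigma(\nabla h)-\sigma(\nabla h+\nabla u)\big]\,dx ,
\]
where $u$ has compact support in $\Omega$ and $h+u$ is a profile. We call $h$ an \emph{equilibrium shape in $\Omega$} if $\E(h;\Omega)=0$. We write $\E_K$ if $h$ and $h+u$ are required to have slopes in $K$. If $K$ is a neighborhood, relative to $N$, of a compact set containing the slopes of $h$, then $\E_K=0$ implies $\E=0$: replace $u$ by a small multiple and use convexity. Put $\Omega_r=\{x:\dist(x,\R^2\setminus\Omega)>r\}$.

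By a \emph{solution} of \eqref{HJ} we mean a Lipschitz viscosity solution with slopes in a compact subset of $N$. We use the following standard facts \cite{CL}. If $h_0:\R^2\to\R$ has slopes in a compact convex $K\subset N$, there is a unique solution $S_th_0$, and it has slopes in $K$. It is the vanishing viscosity limit, and it is stable under uniform convergence of $v|_K$ and locally uniform convergence of $h_0$. If $v$ is $L$-Lipschitz on $K$, then a solution with slopes in $K$ is determined in $\{x\in\Omega_{Lt}\}$ by its initial values in $\Omega$.

Since $\sigma$ is convex, $D^2\sigma$ is a matrix-valued measure in $N^\circ$. We say that $v$ is \emph{compatible} with $\sigma$ in an open set $O\subset N^\circ$ if
\begin{equation}\label{weak}
\int v\,\{\sigma,\varphi\}=0\qquad\text{for all }\varphi\in C_c^\infty(O).
\end{equation}
For smooth functions this is \eqref{LMA}. The condition is local, linear in $v$, satisfied by affine functions, and stable under locally uniform convergence of the pair $(\sigma,v)$.

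We call $v$ a \emph{saddle function} if there is no affine $\ell$ such that $v-\ell$ has a strict local extremum. In particular, $\det D^2v\le0$ wherever a saddle function has a second order expansion.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(i)] If $h_0$ has slopes in a compact subset of $N^\circ$ and is a $C^1$ equilibrium shape in $\Omega$, and $V\Subset\Omega$ is open, then $S_th_0$ is an equilibrium shape in $V$ for all small $t$.
\item[(ii)] $v$ is compatible with $\sigma$ in $N^\circ$.
\item[(iii)] For every compact convex $K_0\subset N^\circ$ there is $L<\infty$ with the following property. If $h_0$ has slopes in $K_0$ and is an equilibrium shape in $\Omega$, then $S_th_0$ is an equilibrium shape in $\Omega_{Lt}$ for all $t\ge0$.
\end{enumerate}
When they hold, $v$ is a locally Lipschitz saddle function in $N^\circ$.
\end{thm}

The implication from (ii) to (iii) has a quantitative form, which also allows slopes on $\partial N$. A function $g$ on the boundary of a compact convex set satisfies the \emph{three-point condition} with constant $L$ if any three points of its graph lie on the graph of an affine function $\ell$ with $|\nabla\ell|\le L$.

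\begin{thm}\label{excess}
Let $v$ be compatible with $\sigma$ in $N^\circ$. Let $K_0\subset K\subset N$ be compact and convex, with $K^\circ\neq\emptyset$. Assume one of the following:
\begin{enumerate}
\item[(a)] $K_0=K$, and $v|_{\partial K}$ satisfies the three-point condition with constant $L$;
\item[(b)] $K_0\subset K^\circ$, $K\subset N^\circ$, $\partial K$ is smooth with positive curvature, and $L$ is large enough in terms of $K_0$, $K$ and $v$.
\end{enumerate}
Then, for every $h_0$ with slopes in $K_0$, every open $\Omega$ and every $t\ge0$,
\begin{equation}\label{decay}
\E_K(S_th_0;\Omega_{Lt})\le\E_K(h_0;\Omega).
\end{equation}
\end{thm}

\begin{rem}\label{three}
Suppose that $\partial K$ is a smooth curve of positive curvature, or consists of finitely many such arcs and segments meeting at corners. If $g$ is continuous, smooth on the closed arcs and affine on the segments, then it satisfies the three-point condition with some constant. Indeed, for small $y\in\R^2$ the map $p\mapsto p+g(p)y$ takes $\partial K$ to a convex curve of the same type, so it keeps non-collinear triples non-collinear. If a non-constant affine $\ell$ agrees with $g$ on such a triple, then $y=-\nabla\ell/|\nabla\ell|^2$ makes the triple collinear. Hence $|\nabla\ell|$ is bounded.
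\end{rem}

Taking $K=N$ in (a), we obtain:

\begin{cor}\label{polygon}
Let $N$ be a compact polygon, and let $v$ be affine on each side. Then {\rm(i)--(iii)} are equivalent to {\rm(iii)} with $K_0=N$. In particular, a compatible speed sends every equilibrium shape in $\R^2$ to an equilibrium shape in $\R^2$, at all times.
\end{cor}

As in \cite{BT}, necessity is local and does not require that all shapes be preserved. We say that $h\in C^1(\Omega)$ \emph{isolates} the slope $\rho$ if $Z=\{x\in\Omega:\nabla h(x)=\rho\}$ is non-empty and compact, and $h-\rho\cdot x$ is constant on $Z$. For instance, $Z$ can be a point or a facet.

\begin{thm}\label{local}
Let $O\subset N^\circ$ be open. Suppose that for each $\rho\in O$ there is a solution $h$ of \eqref{HJ}, in some $\Omega\times[0,\tau)$, such that
\begin{itemize}
\item $h(0)$ is a $C^1$ equilibrium shape in $\Omega$ that isolates $\rho$;
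\item $h(t)$ is an equilibrium shape in $\Omega$ along a sequence $t\downarrow0$.
\end{itemize}
Then $v$ is compatible with $\sigma$ in $O$, and is a locally Lipschitz saddle function there.
\end{thm}

This contains \cite[Th.~2.1]{BT}, where $C^2$ regularity is understood in a neighborhood, as its proof requires. In that setting, take for $N$ a small disc around $\rho$. The Euler--Lagrange equation forces the non-zero Hessian of the shape to be invertible, so a single shape isolates all slopes near $\rho$.

\section{Linearized Monge--Amp\`ere equation and AKPZ signature}

The aim of this section is the following statement.

\begin{prop}\label{saddle}
A continuous function that is compatible with $\sigma$ in $O$ is a locally Lipschitz saddle function in $O$.
\end{prop}

For Lipschitz functions the saddle property goes back to Pogorelov \cite{Pog}; we give a direct proof for continuous ones. When $\det D^2\sigma$ lies between two positive constants, Wang and Zhou \cite{WZ} have proved a stronger, $C^{1,\alpha}$, interior estimate.

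We will use an elementary observation:
\begin{enumerate}
\item[(T)] If $V$ is bounded and open, $f\in C(\overline V)$ and $\max_{\overline V}f>\max_{\partial V}f$, then the sum of $f$ and some linear function has a strict maximum over $\overline V$ at a point of $V$.
\end{enumerate}
Indeed, for small $a>0$ the function $f+a|p|^2$ is maximal at some $\rho\in V$, and $f+2a\rho\cdot p$ does the job. Thus $v$ is a saddle function exactly when every $v-\ell$ obeys the maximum and minimum principles on relatively compact open sets. In particular, uniform limits of saddle functions are saddle functions.

\subsection{Smooth coefficients}\label{sec:smooth}

In this subsection $K$ is compact and convex, and $\sigma$ is smooth in $K^\circ\ne\emptyset$ with $\Sigma=D^2\sigma>0$. Let $J$ be the rotation by $\pi/2$, and put
\[
X=\nabla\sigma(p),\qquad A=\cof\Sigma=J^{T}\Sigma J .
\]
We write $M:H=\tr(MH)$. The columns of $A$ are divergence free, so $\{\sigma,u\}=A:D^2u=\dv(A\nabla u)$. A solution of $\{\sigma,u\}=0$ therefore has a \emph{conjugate} $\tilde u$, defined up to a constant by
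\begin{equation}\label{conj}
\nabla\tilde u=JA\nabla u,\qquad\text{that is,}\qquad d\tilde u=J\nabla u\cdot dX .
\end{equation}
The conjugate of $e\cdot p$ is $Je\cdot X$. The map $(u,\tilde u)$ has Jacobian $A\nabla u\cdot\nabla u$, so $\tilde u$ increases strictly along a regular level curve of $u$ oriented by $J\nabla u$. Also, $\tilde u$ solves $\dv(A\nabla\tilde u/\det A)=0$ and obeys the maximum principle.

By the theorem of Hartman and Wintner \cite{HW}, if $u$ is a non-constant solution, then $u-u(q)$ vanishes at $q$ to some finite order $k\ge1$. Its leading Taylor polynomial is harmonic after a linear change of coordinates. Hence $u-u(q)$ has $2k$ sectors of alternating sign at $q$, and $(u,\tilde u)$ has local degree $k$ there.

The next two lemmas are versions of a classical argument of Rad\'o; cf.~\cite[Ch.~12]{GT}.

\begin{lem}\label{rado}
Let $u\in C(K)$ solve $\{\sigma,u\}=0$ in $K^\circ$ and vanish somewhere in $K^\circ$. If $\partial K\setminus\{u=0\}$ has one or two components, then $\{u=0\}\cap K^\circ$ is a single curve, on which $\nabla u\ne0$.
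\end{lem}

\begin{proof}
By the strong maximum principle, $u$ takes both signs and each component of $\{u\ne0\}$ meets $\partial K$. So the sets $U_\pm=\{\pm u>0\}\cap K^\circ$ are connected. At a critical zero we could join two positive sectors inside $U_+$. This would give a Jordan curve in $\{u\ge0\}$ enclosing a negative sector, against the minimum principle.

The nodal set thus consists of regular curves. None is closed, so each tends to $\partial K$ at both ends. If there were two, we could join their positive sides in $U_+$ and their negative sides in $U_-$. The resulting Jordan curve in $K^\circ$ would cross each of them exactly once, which is impossible.
\end{proof}

\begin{lem}\label{dirichlet}
Let $g$ satisfy the three-point condition on $\partial K$ with constant $L$. Then $\partial K\setminus\{g=\ell\}$ has one or two components for every affine $\ell$ with $|\nabla\ell|>L$. Moreover, $\{\sigma,w\}=0$ has an $L$-Lipschitz solution on $K$ with boundary values $g$.
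\end{lem}

\begin{proof}
The function $g$ is Lipschitz, and affine on every segment of $\partial K$. The set $\{g=\ell\}$ is collinear, so it has at most two points or is a segment. This proves the first claim.

The convex and concave envelopes $g^-\le g^+$ of $g$ on $K$ agree with $g$ on $\partial K$. Since $g^-$ is lower and $g^+$ is upper semicontinuous, both are continuous on $K$. Solve the equation with boundary values $g^+$ on smooth domains exhausting $K^\circ$. By comparison with affine functions, the solutions lie between $g^-$ and $g^+$. Interior Schauder estimates give a limit $w\in C(K)$ with boundary values $g$. If $|\nabla w(p)|>L$, then $w$ minus its tangent plane at $p$ contradicts Lemma \ref{rado}.
\end{proof}

\subsection{Strictly convex surface tensions}\label{sec:moll}

We return to a general $\sigma$. Fix an open disc $D\Subset N^\circ$. Let $\sigma_\eps$ be a standard mollification of $\sigma$, and let $X,\Sigma,A$ refer to $\sigma_\eps$. By strict convexity, each measure $\partial_{ee}\sigma$, $e\neq0$, has full support, so $\Sigma>0$ on $\overline D$. Uniformly in small $\eps$,
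\begin{equation}\label{bounds}
\sup_D|X|+\int_D\tr A+\int_D\det A\le C ,
\end{equation}
because the first integral is the flux of $X$ through $\partial D$ and the second is the area of $X(D)$. The subdifferential of $\sigma$ is strictly monotone and has compact graph over compact subsets of $N^\circ$. Hence, again uniformly in $\eps$,
\begin{equation}\label{mono}
(X(p)-X(q))\cdot(p-q)\ge m(\delta)>0\qquad\text{for }p,q\in\overline D,\ |p-q|\ge\delta .
\end{equation}

For $g\in C^\infty(\partial D)$, let $w_\eps\in C^\infty(\overline D)$ solve $\{\sigma_\eps,w_\eps\}=0$ with boundary values $g$. By Remark \ref{three} and Lemma \ref{dirichlet}, these functions are uniformly Lipschitz. We call any subsequential limit $w$ a \emph{regular solution with datum $g$}. It is a Lipschitz saddle function, compatible with $\sigma$ in $D$.

\begin{lem}\label{unique}
If $v$ is continuous and compatible with $\sigma$ near $\overline D$, then $|v-w|\le\max_{\partial D}|v-g|$ in $D$.
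\end{lem}

\begin{proof}
We use Bernstein's second derivative estimate in dual form. Let $B$ be the mollification of the measure $v\cof D^2\sigma$. By \eqref{weak}, $\sum_{i,j}\partial_i\partial_jB_{ij}=0$. By continuity of $v$,
\[
B=vA+R,\qquad-\theta A\le R\le\theta A,
\]
where $\theta\to0$ as $\eps\to0$. Take $\psi\in C_c^\infty(D)$ with $0\le\psi\le1$. Put $f=\psi\det A$, and solve $A:D^2\varphi=f$ in $D$ with $\varphi=0$ on $\partial D$. The outer normal derivative $\partial_n\varphi$ is non-negative, and $d\mu=(An\cdot n)\,\partial_n\varphi\,ds$ is a measure of mass $\int f$ on $\partial D$. Integration by parts gives
\[
\int_Dw_\eps f=\int_{\partial D}g\,d\mu,\qquad
\int_DB:D^2\varphi=\int_{\partial D}(Bn\cdot n)\,\partial_n\varphi\,ds .
\]
Therefore
\begin{equation}\label{dual}
\Big|\int_D(v-w_\eps)f\Big|\le\big(\max_{\partial D}|v-g|+\theta\big)\int_Df+\int_D|R:D^2\varphi| .
\end{equation}
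For a symmetric matrix $H$, with the Hilbert--Schmidt norm,
\[
(R:H)^2\le2\theta^2|A^{1/2}HA^{1/2}|^2=2\theta^2\big[(A:H)^2-2\det A\det H\big].
\]
Also $\int_D\det D^2\varphi=\frac12\int_{\partial D}\varkappa\,(\partial_n\varphi)^2\,ds\ge0$, where $\varkappa$ is the curvature. It follows that $\int_D(R:D^2\varphi)^2/\det A\le2\theta^2\int_D\det A$. By Cauchy--Schwarz and \eqref{bounds}, the last term of \eqref{dual} is $O(\theta)$.

If the lemma failed at some point, we would take $\psi$ supported near that point and equal to $1$ on a small disc $D'$. Then $\int f$ is at least the area of $X(D')$, which is bounded below by \eqref{mono}. This contradicts \eqref{dual} as $\eps\to0$.
\end{proof}

\begin{lem}\label{lip}
If the disc $B(q,3r)$ lies in $D$, then $|\nabla w_\eps(q)|\le C\max|g|$, where $C$ depends only on $\sigma$, $D$ and $r$.
\end{lem}

\begin{proof}
Write $w=w_\eps$ and assume $|g|\le1$. Caccioppoli's inequality and \eqref{bounds} give $\int_{B(q,2r)}A\nabla w\cdot\nabla w\le C$. Since
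\begin{equation}\label{CS}
|A\xi|^2\le(\tr A)\,A\xi\cdot\xi ,
\end{equation}
we get $\int_{B(q,2r)}|\nabla\tilde w|\le C$. So $\tilde w$ has oscillation at most $C$ on some circle $S=\partial B(q,s)$ with $r<s<2r$. By the maximum principle, $F_0=(w-w(q),\tilde w-\tilde w(q))$ satisfies $|F_0|\le C$ on $S$.

Write $\nabla w(q)=\lambda e$ with $\lambda\ge0$ and $|e|=1$. Consider the partial Legendre map
\[
G(p)=\big(e\cdot(p-q),\ Je\cdot(X(p)-X(q))\big).
\]
It vanishes only at $q$, where its Jacobian is positive, so it has degree one on $S$. Expanding the scalar product \eqref{mono} in the basis $e,Je$ shows that $m(r)\le C|G|$ on $S$.

If $\lambda$ exceeds a suitable constant, then $F=F_0-\lambda G$ also has degree one on $S$. But $F=(u,\tilde u)$, where $u$ is $w$ minus its tangent plane at $q$. All zeros of $F$ have positive local degree, and the zero at $q$ has degree at least two. This is a contradiction.
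\end{proof}

\begin{proof}[Proof of Proposition \ref{saddle}]
Let $D\Subset O$, and let $g\to v$ uniformly on $\partial D$. By Lemma \ref{unique}, the corresponding regular solutions converge uniformly to $v$. They are saddle functions, and by Lemma \ref{lip} their Lipschitz constants are locally uniformly bounded.
\end{proof}

\section{Hamilton--Jacobi equation and decay of the excess}

We bound the excess by the gap in Young's inequality between $\nabla h$ and a divergence free field $X$, and let $X$ evolve by a dual Hamilton--Jacobi equation. This is a variant of the relative entropy method for conservation laws \cite{Da}. For the role of the equilibrium entropy as an entropy of the hydrodynamic equations, see \cite{TV}.

\subsection{A conservation law for smooth pairs}

Assume the setting of Section \ref{sec:smooth}, with $\nabla\sigma$ mapping $K^\circ$ onto $\R^2$. Let $\Phi$ be the Legendre transform of $\sigma$, and let $v\in C(K)$ solve \eqref{LMA} in $K^\circ$. There is $Q:K^\circ\to\R^2$ such that
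\[
dQ=\nabla\sigma\,dv-\tilde v\,J\,dp .
\]
Indeed, the component of the right-hand side along $y$ is $\tilde\ell\,dv-\tilde v\,d\ell$ with $\ell=J^Ty\cdot p$. This form is closed by \eqref{conj} and the symmetry of $A$.

From now on $p\in K^\circ$ and $X\in\R^2$ are independent variables, and $p'=\nabla\Phi(X)$. Define
\begin{align*}
\omega(X)&=\tilde v(p'),\\
\eta(p,X)&=\sigma(p)+\Phi(X)-p\cdot X\ \ge0,\\
q(p,X)&=Q(p)-Q(p')-(v(p)-v(p'))X+\omega(X)J(p-p').
\end{align*}
Then $\nabla\omega(X)=J\nabla v(p')$, and
\begin{equation}\label{dq}
\begin{split}
d\eta&=(\nabla\sigma(p)-X)\cdot dp+(p'-p)\cdot dX,\\
dq&=(\nabla\sigma(p)-X)\,dv(p)-(\tilde v(p)-\omega)J\,dp\\
&\qquad+(v(p')-v(p))\,dX-J(p'-p)\,d\omega .
\end{split}
\end{equation}
Consequently, if $p(x)$ is curl free and $X(x)$ is divergence free,
\begin{equation}\label{cons}
\dv q(p,X)=\nabla_p\eta\cdot\nabla[v(p)]+\nabla_X\eta\cdot J\nabla[\omega(X)] .
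\end{equation}
The key point is that the flux $q$ is controlled by the density $\eta$, with a constant that does not depend on $\sigma$.

\begin{lem}\label{flux}
Fix $p\in K^\circ$, and suppose that
\begin{enumerate}
\item $|v(p')-v(p)|\le L|p'-p|$ for all $p'\in K$;
\item $\partial K\setminus\{v=\ell\}$ has one or two components for every affine $\ell$ with $\ell(p)=v(p)$ and $|\nabla\ell|>L$.
\end{enumerate}
Then $|q(p,X)|\le L\,\eta(p,X)$ for all $X\in\R^2$.
\end{lem}

\begin{proof}
It suffices to show that $\Theta=\eta+y\cdot q\ge0$ whenever $L|y|<1$. Regard $\Theta$ as a function of $p'\in K^\circ$. It vanishes at $p'=p$, and by \eqref{dq}
\[
d\Theta=Z\cdot(dX+Jy\,d\tilde v),\qquad Z(p')=p'-p+(v(p')-v(p))\,y .
\]
By (1), $Z$ vanishes only at $p$. Given $p_1\neq p$, put
\[
e=\frac{Z(p_1)}{|Z(p_1)|},\qquad u=J^Te\cdot Z,\qquad s=e\cdot Z .
\]
Then $u$ solves \eqref{LMA}, with conjugate $\tilde u=e\cdot X+c\tilde v$, where $c=e\cdot Jy$. If $c=0$, then $u$ is affine. Otherwise $u=c(v-\ell)$, with $\ell(p)=v(p)$ and $|\nabla\ell|=1/|c|>L$. By (2) and Lemma \ref{rado}, in both cases $\{u=0\}\cap K^\circ$ is a single regular curve through $p$ and $p_1$.

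On this curve $Z=se$, so $d\Theta=s\,d\tilde u$. The function $s$ vanishes there only at $p$, hence it is positive on the arc from $p$ to $p_1$. The Jacobian of $(u,s)$ at $p$ is $1+y\cdot\nabla v(p)>0$, so this arc leaves $p$ in the direction $J\nabla u$. Thus $\tilde u$ increases along it, and $\Theta(p_1)\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{excess}}

After subtracting a linear function from $h_0$, we may assume $0\in K_0\cap K^\circ$. Let $\Phi(X)=\max_{p\in K}(p\cdot X-\sigma(p))$, a Lipschitz convex function, and define $\eta$ as above. Fix $T>0$ and an open $V\Subset\Omega_{LT}$. It is enough to bound $\E_K(S_Th_0;V)$ by $\E_K(h_0;\Omega)$.

\smallskip
\emph{Step 1: smooth pairs.} Let $\Phi_n$ be the convolution of $\Phi$ with a Gaussian of variance $1/n$. Then $D^2\Phi_n>0$. Since $\Phi_n$ differs from the support function of $K$ by a bounded amount, $\nabla\Phi_n$ is a diffeomorphism onto $K^\circ$. The Legendre transform $\sigma_n$ of $\Phi_n$ is smooth in $K^\circ$, and
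\[
\sup_K|\sigma_n-\sigma|\le\sup|\Phi_n-\Phi|\to0 .
\]
In case (a), let $g_n=v|_{\partial K}$. In case (b), $v$ is Lipschitz on $K$ by Proposition \ref{saddle}, and we take smooth, uniformly Lipschitz $g_n$ converging uniformly to $v|_{\partial K}$. By Remark \ref{three} and Lemma \ref{dirichlet}, there is a Lipschitz solution $v_n$ of $\{\sigma_n,v_n\}=0$ with boundary values $g_n$.

We claim that $v_n\to v$ uniformly. For a fixed datum $g$ satisfying the three-point condition, the solutions are uniformly Lipschitz in $n$. Any limit $w$ is compatible with $\sigma$, so $v-w$ is a saddle function and $|v-w|\le\max_{\partial K}|v-g|$. This proves the claim in case (a). In case (b) it follows by taking $g=g_m$ with $m$ large and using the maximum principle.

The pair $(\sigma_n,v_n)$ satisfies the hypotheses of Lemma \ref{flux} at every $p\in K_0\cap K^\circ$. In case (a) this is Lemma \ref{dirichlet}. In case (b), let $K_1\subset K^\circ$ be a compact convex neighborhood of $K_0$. Let $p\in K_1$, and let $\ell$ be affine with $\ell(p)=v_n(p)$. The zeros of $g_n-\ell$ lie within distance $2\max|g_n|/|\nabla\ell|$ of the line through $p$ orthogonal to $\nabla\ell$. For large $|\nabla\ell|$, this strip meets $\partial K$ in two arcs, at angles bounded away from zero, and $g_n-\ell$ is strictly monotone on each arc. This gives (2), with $L$ independent of $n$ and $p$. By Lemma \ref{rado}, $|\nabla v_n|\le L$ on $K_1$. As the $v_n$ are uniformly bounded, (1) holds on $K_0$ after increasing $L$.

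We write $\omega_n,\eta_n,q_n$ for the quantities attached to $(\sigma_n,v_n)$. Note that $\eta_n\to\eta$ uniformly.

\smallskip
\emph{Step 2: duality.} If $f$ has slopes in $K$ and $\dv X=0$ in $V$, then Young's inequality and $\int X\cdot\nabla u=0$ give
\begin{equation}\label{weakdual}
\E_K(f;V)\le\int_V\eta(\nabla f,X).
\end{equation}
For small $\delta>0$, the cutoff
\[
\zeta(x,t)=\Big(1-\delta^{-1}\big(\dist(x,V)-L(T-t)\big)_+\Big)_+,\qquad0\le t\le T,
\]
is supported in a compact subset of an open set $V'\Subset\Omega$. It equals $1$ on $V$ and satisfies $\partial_t\zeta+L|\nabla\zeta|\le0$.

The functional $X\mapsto\int_{V'}\eta(\nabla h_0,X)$ is convex and continuous on $L^2(V';\R^2)$. The orthogonal complement of the divergence free fields is $\nabla H^1_0(V')$. Fenchel--Rockafellar duality \cite{ET} therefore gives
\[
\inf_{\dv X=0}\int_{V'}\eta(\nabla h_0,X)=\max_u\int_{V'}\big[\sigma(\nabla h_0)-\sigma(\nabla h_0+\nabla u)\big],
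\]
where $u\in H_0^1(V')$ and $\nabla h_0+\nabla u\in K$ a.e. Extended by zero, such a $u$ is Lipschitz with compact support in $\Omega$. So the right-hand side is at most $\E_K(h_0;\Omega)$. Mollifying an almost optimal field, we find $Y\in C_c^\infty(\R^2;\R^2)$, divergence free near the support of $\zeta(\cdot,0)$, such that
\begin{equation}\label{Y}
\int\zeta(\cdot,0)^2\,\eta(\nabla h_0,Y)\le\E_K(h_0;\Omega)+\delta .
\end{equation}

\smallskip
\emph{Step 3: the two flows.} For $0<\lambda<1$, let $f_0$ be the mollification of $\lambda h_0$ at scale $1-\lambda$. For $0<\nu<1$, solve
\begin{align*}
\partial_tf&=v_n(\nabla f)+\nu\Delta f,& f(0)&=f_0,\\
\partial_tk&=\omega_n(Y+J\nabla k)+\nu(\Delta k+\curl Y),& k(0)&=0.
\end{align*}
Here $v_n|_{\lambda K_0}$ is extended to a smooth Lipschitz function on $\R^2$, and $\omega_n$ is already smooth and Lipschitz. So both semilinear equations have global smooth solutions. Put $p=\nabla f$ and $X=Y+J\nabla k$. Comparison with translates shows that $p\in\lambda K_0\subset K_0\cap K^\circ$, and that $X$ is bounded for $t\le T$, uniformly in $\nu$.

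Near the support of $\zeta$ we have $\dv X=0$, and hence
\[
\partial_tp=\nabla[v_n(p)]+\nu\Delta p,\qquad\partial_tX=J\nabla[\omega_n(X)]+\nu\Delta X .
\]
With summation over $i$, we also have $\partial_ip\cdot\partial_iX=\dv(p_i\,\partial_iX)$. By \eqref{cons},
\begin{multline*}
\partial_t\eta_n=\dv q_n+\nu\dv\big(\nabla\eta_n+2p_i\,\partial_iX\big)\\
-\nu\big(D^2\sigma_n(p)\,\partial_ip\cdot\partial_ip+D^2\Phi_n(X)\,\partial_iX\cdot\partial_iX\big).
\end{multline*}
Multiply by $\zeta^2$ and integrate. By Lemma \ref{flux}, $\eta_n\partial_t\zeta^2-q_n\cdot\nabla\zeta^2\le0$. The viscous terms contribute at most
\[
\nu\int\Big[C\zeta|\nabla\zeta|\,(|Dp|+|DX|)-c\,\zeta^2(|Dp|^2+|DX|^2)\Big]\le C'\nu ,
\]
with positive constants independent of $\nu$. Together with \eqref{weakdual}, this gives
\begin{equation}\label{approx}
\E_K(f(T);V)\le\int\zeta(\cdot,0)^2\eta(\nabla f_0,Y)+2|V'|\sup|\eta_n-\eta|+C'T\nu .
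\end{equation}

\smallskip
\emph{Step 4: the limit.} Let $\nu\to0$, then $n\to\infty$, then $\lambda\to1$. Then $f(T)\to S_Th_0$ locally uniformly, and the right-hand side of \eqref{approx} tends to the left-hand side of \eqref{Y}. Since $\delta$ is arbitrary, it remains to check that $\E_K(\,\cdot\,;V)$ is lower semicontinuous under uniform convergence.

Let $f_j$ and $h$ have slopes in $K$, with $\sup_V|f_j-h|<\delta_j\to0$, and let $g=h+u$ be a competitor for $h$. Then $g_j=\max(g-\delta_j,\min(f_j,g+\delta_j))$ is a competitor for $f_j$ in $V$, and a.e.
\[
\sigma(\nabla f_j)-\sigma(\nabla g_j)=\sigma(\nabla\max(f_j,g+\delta_j))+\sigma(\nabla\min(f_j,g-\delta_j))-2\sigma(\nabla g).
\]
Convex integrals are weakly lower semicontinuous. So the lower limit of the integral of this expression is at least
\[
\int_V\big[\sigma(\nabla\max(h,g))+\sigma(\nabla\min(h,g))-2\sigma(\nabla g)\big]=\int_V\big[\sigma(\nabla h)-\sigma(\nabla g)\big].
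\]
This proves \eqref{decay}.\qed

\section{Test shapes and necessity of compatibility}

To use hypothesis (i) of Theorem \ref{main}, we need enough $C^1$ equilibrium shapes. Elliptic regularity does not provide them when $\sigma$ is only strictly convex, so we construct them.

\begin{lem}\label{test}
Every $\rho\in N^\circ$ is isolated by some $C^1$ equilibrium shape.
\end{lem}

\begin{proof}
Assume $\rho=0$. Use the notation of Section \ref{sec:moll}, with $D=B(0,R)$ and $g=p_1p_2$, and write $w=w_\eps$. For affine $\ell$, the restriction of $g-\ell$ to $\partial D$ is a trigonometric polynomial of degree two. So it has at most four zeros and at most two local maxima.

A theorem of Alessandrini \cite{Al} concerns uniformly elliptic equations with smooth coefficients and no zero-order term in a simply connected planar domain. It says that if the boundary datum has $n$ points of local maximum, then the solution has at most $n-1$ interior critical points, counted with multiplicity. Applied to $w-\ell$, it shows that $\nabla w$ is injective in $D$ and that $D^2w\ne0$. The equation then gives $\det D^2w<0$.

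Let $P$ be the inverse of $\nabla w$ on the open set $\Omega^\eps=\nabla w(D)$, and put
\[
h_\eps(x)=x\cdot P(x)-w(P(x)).
\]
Then $\nabla h_\eps=P$ and $\Sigma(P):D^2h_\eps=\{\sigma_\eps,w\}/\det D^2w=0$. So $h_\eps$ solves the Euler--Lagrange equation of $\sigma_\eps$.

\smallskip
\emph{Claim.} For every $\delta>0$ there is $l(\delta)>0$, independent of $\eps$, such that $\diam P(I)\le\delta$ for every segment $I\subset\Omega^\eps$ of length at most $l(\delta)$.
\smallskip

Let $I$ have length $l$ and an endpoint $x_0$, and suppose that $\Gamma=P(I)$ has diameter larger than $\delta$. Let $u$ be $w$ minus its tangent plane at $P(x_0)$, and normalize $\tilde u$ to vanish at that point. Put $M=\max(|u|,|\tilde u|)$. Along $\Gamma$,
\[
du=(x-x_0)\cdot dp,\qquad d\tilde u=J(x-x_0)\cdot dX .
\]
Integrating by parts, we get $M\le Cl$ on $\Gamma$. On $\partial D$, the function $u$ is uniformly Lipschitz and has a fixed non-zero second Fourier coefficient. So $M\ge c$ on an arc $\Gamma'\subset\partial D$ of diameter at least $c$, with $c>0$ independent of $\eps$ and $I$. We may assume $\delta<c$.

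For $Cl<r<c$, the compact set $\{M=r\}$ separates $\Gamma$ from $\Gamma'$ in $\overline D$. The disc is unicoherent, so some component $S$ of this set already separates them. We have $\diam S\ge\delta/3$, because the complement in $\overline D$ of a closed disc of radius $\delta/3$ is connected and meets both $\Gamma$ and $\Gamma'$.

Almost every level set of $u$ consists of at most two regular arcs, since it has at most four endpoints and no closed component. The function $\tilde u$ is strictly monotone on each arc. Hence $(u,\tilde u)$ takes almost every value at most twice. Moreover, for almost every $r$, the set $\{|u|=r,\ |\tilde u|\le r\}$ consists of at most four arcs $\gamma_i$. Projecting $S$ on a line, we find
\[
\frac\delta3\le\sum_i\diam\gamma_i+\operatorname{length}\{|\tilde u|=r,\ |u|\le r\}.
\]
By \eqref{mono}, it follows that
\[
\sum_i\int_{\gamma_i}|dX|+\operatorname{length}\{|\tilde u|=r,\ |u|\le r\}\ge c_1(\delta)>0 .
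\]
Along $\gamma_i$ we have $|dX|=|A\nabla u|\,|\nabla u|^{-1}|dp|$, and everywhere $|\nabla\tilde u|=|A\nabla u|$. Let $Cl<a<c/2$ and $E_a=\{a<M<2a\}$. The coarea formula for $u$ and for $\tilde u$, followed by \eqref{CS}, gives
\[
c_1a\le2\int_{E_a}|A\nabla u|\le2\Big(\int_{E_a}\tr A\Big)^{1/2}\Big(\int_{E_a}A\nabla u\cdot\nabla u\Big)^{1/2}.
\]
The last integrand is the Jacobian of $(u,\tilde u)$, so its integral is at most $2(4a)^2$. Thus $\int_{E_a}\tr A\ge c_1^2/128$. For dyadic $a$ the sets $E_a$ are disjoint. By \eqref{bounds}, $\log(1/l)$ is bounded above in terms of $\delta$, which proves the claim.

\smallskip
Let $T_\eps=\nabla w(\overline B(0,R/2))$ and $l_0=l(R/4)$. Follow a segment of length less than $l_0$ that starts in $T_\eps$. As long as it stays in $\Omega^\eps$, the claim gives $|P|\le3R/4$. Since $\nabla w(\overline B(0,3R/4))$ is a compact subset of $\Omega^\eps$, the segment never leaves $\Omega^\eps$.

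The sets $T_\eps$ are uniformly bounded. Along a subsequence, they converge in the Hausdorff sense to a compact set $T$, and $w_\eps$ converges uniformly to some $w_0$. Let $\Omega$ be the open $l_0/2$-neighborhood of $T$. By the claim, along a further subsequence $h_\eps\to h$ in $C^1_{\rm loc}(\Omega)$, with $|\nabla h|\le3R/4$. Each $h_\eps$ minimizes $\int\sigma_\eps(\nabla\,\cdot\,)$ against compactly supported perturbations with small gradient. In the limit, $h$ is an equilibrium shape in $\Omega$.

The set $Z=\{\nabla h=0\}$ contains every limit point of $\nabla w_\eps(0)$. If $x\in Z$, then $x\in T_\eps$ for small $\eps$. So $Z\subset T$, and $Z$ is compact. Finally, $h=-w_0(0)$ on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We start with three observations.

\emph{Extension.} Let $f\in C^1(\Omega)$ isolate $\rho$, and let $Z^r$ be the open $r$-neighborhood of $Z=\{\nabla f=\rho\}$. Given $\kappa>0$, choose $r$ such that $Z^{4r}\Subset\Omega$ and $|\nabla f-\rho|\le\kappa$ on $Z^{4r}$. Then $f-\rho\cdot x$ is $\kappa$-Lipschitz on $Z^{2r}$. Indeed, two points at distance at most $4r$ are joined by a segment in $Z^{4r}$, and all values on $Z^{2r}$ are within $2\kappa r$ of the value on $Z$. Hence $f|_{Z^{2r}}$ extends to a function on $\R^2$ with slopes in $\overline B(\rho,\kappa)$.

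\emph{Short times.} If $h$ solves \eqref{HJ} in $\Omega\times[0,\tau)$ and $h(0)\in C^1$, then, locally uniformly,
\begin{equation}\label{short}
h(x,t)=h(x,0)+t\,v(\nabla h(x,0))+o(t).
\end{equation}
Indeed, let $x_j\to x$ and $t_j\downarrow0$. Any limit of $t_j^{-1}[h(x_j+t_jy,t_js)-h(x_j,0)]$ is a solution in the whole plane with initial datum $\nabla h(x,0)\cdot y$. By uniqueness, it is the affine solution.

\emph{Comparison.} Let $f,k\in C(\overline V)$ be equilibrium shapes in a bounded open set $V$, and let $k$ have slopes in $N^\circ$. Then $f-k$ attains its maximum on $\partial V$. To see this, let $c>\max_{\partial V}(f-k)$, $u=(f-k-c)_+$ and $G=\{u>0\}$. The competitors $f-u$ and $k+u/2$ give
\[
\int_G\sigma(\nabla f)\le\int_G\sigma(\nabla k)\le\int_G\sigma\Big(\frac{\nabla f+\nabla k}2\Big).
\]
By strict convexity, $\nabla f=\nabla k$ a.e.\ in $G$, so $u=0$.

\smallskip
Now let $D\Subset O$ be a disc, and let $w$ be a regular solution with datum $g$. We show that
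\begin{equation}\label{close}
|v-w|\le\max_{\partial D}|v-g|\quad\text{in }D .
\end{equation}
Suppose that $v-w$ exceeds this bound somewhere; the case of $w-v$ is symmetric. By (T), after adding a linear function to $w$, the difference $v-w$ has a strict maximum over $\overline D$ at some $\rho\in D$. The new $w$ is still compatible with $\sigma$.

Let $h$ be the solution that the hypothesis attaches to $\rho$. Extend $h(0)|_{Z^{2r}}$ to a function $k_0$ with slopes in a closed disc contained in $D$. Let $k$ solve $\partial_tk=w(\nabla k)$ with $k(0)=k_0$. We apply Theorem \ref{excess}(b) with $\overline D$ and $w$ in place of $N$ and $v$. It shows that $k(t)$ is an equilibrium shape in $V=Z^r$ for small $t$.

Along a sequence $t\downarrow0$, the difference $h(t)-k(t)$ therefore attains its maximum over $\overline V$ on $\partial V$. Dividing by $t$ and using \eqref{short}, we see that the same holds for $(v-w)(\nabla k_0)$. But $\nabla k_0=\rho$ on $Z\subset V$, while $\nabla k_0\ne\rho$ on $\partial V$. This contradicts the choice of $\rho$ and proves \eqref{close}.

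Letting $g\to v|_{\partial D}$, we obtain $v|_D$ as a uniform limit of compatible functions. So $v$ is compatible in $O$, and Proposition \ref{saddle} gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i). For $\rho\in N^\circ$, take the shape of Lemma \ref{test} and extend it from $Z^{2r}$ as above. Its evolution satisfies the hypotheses of Theorem \ref{local} with $\Omega=Z^r$. This gives (ii).

Every compact convex $K_0\subset N^\circ$ lies in the interior of a set $K$ as in Theorem \ref{excess}(b), so (ii) implies (iii). Clearly (iii) implies (i). The last assertion is Proposition \ref{saddle}.
\end{proof}

\section{Smooth surface tensions and dimer models}

Where $\sigma$ is smooth, the signature is strict and no shock appears in the whole domain of determinacy.

\begin{prop}\label{smooth}
Let $\sigma$ be smooth with $D^2\sigma>0$ in a connected open set $O$, and let $v$ be compatible with $\sigma$ in $O$. Then $v$ is smooth there, and either it is affine or $\det D^2v<0$ outside a discrete subset of $O$. If $K_0\subset O$, then {\rm(iii)} holds with $L=\max_{K_0}|\nabla v|$, and the solution is smooth in $\{x\in\Omega_{Lt}\}$.
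\end{prop}

This value of $L$ cannot be lowered in general, since an affine $v$ translates the profile at speed $|\nabla v|$.

\begin{proof}
Smoothness of $v$ is Weyl's lemma. By \eqref{LMA}, $\det D^2v<0$ wherever $D^2v\ne0$. Suppose that $v$ is not affine and $D^2v(\rho)=0$. By \cite{HW}, $v$ minus its tangent plane at $\rho$ is to leading order a harmonic polynomial of degree at least three, in suitable linear coordinates. So this zero of $D^2v$ is isolated.

Let $h_0$ be as in (iii). It is smooth in $\Omega$ by elliptic regularity. Put $p=\nabla h_0$, $H=D^2h_0$, $M=D^2v(p)$, $\Sigma=D^2\sigma(p)$ and $\Psi_t(x)=x-t\nabla v(p(x))$. Then
\[
\Sigma^{-1/2}D\Psi_t\,\Sigma^{1/2}=I-t\,(\Sigma^{-1/2}M\Sigma^{-1/2})(\Sigma^{1/2}H\Sigma^{1/2}).
\]
Both factors in parentheses are symmetric and trace free, so the right-hand side is multiplication by a complex number. Hence $\Psi_t$ is quasiregular, and $D\Psi_t$ is either invertible or zero at each point.

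Since $|\Psi_t(x)-x|\le Lt$, the map $\Psi_t$ has degree one over every point of $\Omega_{Lt}$. Non-constant quasiregular maps are discrete and have positive local degrees \cite{AIM}. So $\Psi_t$ has a quasiconformal inverse on $\Omega_{Lt}$.

The forms $p\cdot d\Psi_t$ and $J\nabla\sigma(p)\cdot d\Psi_t$ are closed, the second by the Euler--Lagrange equation and \eqref{conj}. By the chain rule, $p\circ\Psi_t^{-1}$ is locally the gradient of a $C^1$ weak solution of the Euler--Lagrange equation. It is therefore smooth. If $D\Psi_t(x)=0$, then $H(x)=D(p\circ\Psi_t^{-1})\,D\Psi_t(x)=0$, whence $D\Psi_t(x)=I$, which is absurd.

Thus the method of characteristics produces a smooth solution in $\{x\in\Omega_{Lt}\}$, which solves the Euler--Lagrange equation at each time. By local uniqueness it is $S_th_0$.
\end{proof}

Now let $\sigma$ be the surface tension of a periodic bipartite planar dimer model. It is strictly convex in the interior of the Newton polygon. The set $\mathcal L$ of liquid slopes is this interior minus finitely many gaseous slopes. On $\mathcal L$, $\sigma$ is smooth and $\det D^2\sigma=\pi^2$ \cite{KOS}. The complex coordinate $z$ used in \cite{KO,BT} is conformal for the metric $D^2\sigma$ \cite{KP}. So on $\mathcal L$, equation \eqref{LMA} says that $v$ is harmonic in $z$, and $\tilde v/\pi$ is its harmonic conjugate up to sign.

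\begin{cor}\label{dimer}
For a dimer model, conditions {\rm(i)--(iii)} hold if and only if $v|_{\mathcal L}$ is the real part of a single-valued holomorphic function on $\mathcal L$.
\end{cor}

\begin{proof}
Let $v$ be harmonic on $\mathcal L$, and let $\rho$ be a gaseous slope. Near $\rho$, the distribution $\Lambda(\varphi)=\int(v-v(\rho))\{\sigma,\varphi\}$ is supported at $\rho$. Since $\sigma$ is locally Lipschitz, the measure $\Delta\sigma$ gives mass $O(r)$ to $B(\rho,r)$. By continuity of $v$, we get $\Lambda(\varphi((\cdot-\rho)/r))=o(1/r)$ for every test function $\varphi$. Hence $\Lambda$ contains no derivative of the Dirac mass, and $\Lambda=c\,\delta_\rho$.

Taking $\varphi=1$ near $\rho$, we find $c=-\int A\nabla v\cdot\nabla\varphi=\oint d\tilde v$, the period of $\tilde v$ around $\rho$. So $v$ is compatible in $N^\circ$ exactly when all these periods vanish.
\end{proof}

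The period condition is not automatic. A gaseous slope corresponds to an oval of the spectral curve \cite{KOS}. The harmonic measure of this oval is continuous in $N^\circ$ and harmonic in $\mathcal L$. It has a strict maximum at the gaseous slope, so by Theorem \ref{main} it does not preserve equilibrium shapes.

\subsection{Three examples with frozen slopes}\label{examples}

For uniform domino tilings, $N=[0,1]^2$ and
\[
\pi\rho=\big(\arg(z-1)-\arg(z+1),\ \arg z\big),\qquad\Im z>0;
\]
see \cite[Sec.~3.1]{BT}. The four intervals of $\R\setminus\{-1,0,1\}$ correspond to the vertices of $N$. A compatible speed that is continuous on the closed square is therefore a bounded harmonic function of $z$, constant on each interval. So it is an affine function of $\rho$ plus a multiple of $\arg(z+1)$. Approaching $-1$, $0$, $1$ and $\infty$ along rays shows that it is affine on each side of $N$. Thus the extra hypothesis of Corollary \ref{polygon} holds for every such speed.

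For uniform lozenge tilings, $N$ is the triangle $\rho_1,\rho_2\ge0$, $\rho_1+\rho_2\le1$. Up to sign, the Borodin--Ferrari dynamics \cite{BF} has speed
\[
v(\rho)=\frac{\Im z}\pi=\frac{\sin\pi\rho_1\,\sin\pi\rho_2}{\pi\sin\pi(\rho_1+\rho_2)} .
\]
It vanishes on two sides and is singular on the third, which we remove from $N$. By Remark \ref{three}, Theorem \ref{excess}(a) applies to convex sets $K$ bounded by the two axes and a circular arc close to the third side. Hence, for any $\delta>0$, equilibrium shapes with $\partial_1h+\partial_2h\le1-\delta$ are preserved for all times in the sense of (iii), frozen regions included.

Finally, Corollary \ref{polygon} is false without the condition on the sides. Take
\[
N=[-2,2]\times[0,4],\qquad\sigma=\tfrac12|p|^2,\qquad v=\tfrac12(p_1^2-p_2^2),
\]
a compatible pair. Let $h_0=|x_1|(1+x_2)$ in $\Omega=(-1,1)^2$, extended to $\R^2$ with slopes in $N$. Every competitor in $\Omega$ is non-decreasing in $x_2$, so it vanishes on the segment $x_1=0$. As $h_0$ is harmonic on both sides of this segment, it is an equilibrium shape in $\Omega$. Near the origin and for small $t$,
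\[
S_th_0(x)=\frac{|x_1|(1+x_2)+\frac t2\big[(1+x_2)^2-x_1^2\big]}{1+t^2}.
\]
Indeed, this function solves \eqref{HJ} classically for $x_1\neq0$, and its convex kink satisfies the viscosity inequality because $v$ is convex in $p_1$. For $t>0$, its slopes near the origin lie in a compact subset of $N^\circ$, and it is not harmonic there. So it is not an equilibrium shape in any neighborhood of the origin.

\begin{thebibliography}{99}

\bibitem{Al} G. Alessandrini, \emph{Critical points of solutions of elliptic equations in two variables}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 14 (1987), 229--256.

\bibitem{AIM} K. Astala, T. Iwaniec, G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{BF} A. Borodin, P. L. Ferrari, \emph{Anisotropic growth of random surfaces in $2+1$ dimensions}, Comm. Math. Phys. 325 (2014), 603--684.

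\bibitem{BT} A. Borodin, F. Toninelli, \emph{Two-dimensional Anisotropic KPZ growth and limit shapes}, arXiv:1806.10467.

\bibitem{CT} S. Chhita, F. L. Toninelli, \emph{The domino shuffling algorithm and Anisotropic KPZ stochastic growth}, arXiv:1906.07231.

\bibitem{CL} M. G. Crandall, P.-L. Lions, \emph{Viscosity solutions of Hamilton--Jacobi equations}, Trans. Amer. Math. Soc. 277 (1983), 1--42.

\bibitem{Da} C. M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Rational Mech. Anal. 70 (1979), 167--179.

\bibitem{ET} I. Ekeland, R. Temam, \emph{Convex analysis and variational problems}, North-Holland, 1976.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HW} P. Hartman, A. Wintner, \emph{On the local behavior of solutions of non-parabolic partial differential equations}, Amer. J. Math. 75 (1953), 449--476.

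\bibitem{KO} R. Kenyon, A. Okounkov, \emph{Limit shapes and the complex Burgers equation}, Acta Math. 199 (2007), 263--302.

\bibitem{KOS} R. Kenyon, A. Okounkov, S. Sheffield, \emph{Dimers and amoebae}, Ann. of Math. 163 (2006), 1019--1056.

\bibitem{KP} R. Kenyon, I. Prause, \emph{Gradient variational problems in $\R^2$}, arXiv:2006.01219.

\bibitem{LT} M. Legras, F. L. Toninelli, \emph{Hydrodynamic limit and viscosity solutions for a 2D growth process in the anisotropic KPZ class}, arXiv:1704.06581.

\bibitem{Pog} A. V. Pogorelov, \emph{Extrinsic geometry of convex surfaces}, Amer. Math. Soc., 1973.

\bibitem{Sh} S. Sheffield, \emph{Random surfaces}, Ast\'erisque 304 (2005).

\bibitem{TV} B. T\'oth, B. Valk\'o, \emph{Onsager relations and Eulerian hydrodynamic limit for systems with several conservation laws}, arXiv:math/0210426.

\bibitem{WZ} L. Wang, B. Zhou, \emph{Interior $C^{1,\alpha}$ estimates for the linearized Monge--Amp\`ere equation in two dimensions}, arXiv:2608.22180.

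\bibitem{Wolf} D. E. Wolf, \emph{Kinetic roughening of vicinal surfaces}, Phys. Rev. Lett. 67 (1991), 1783--1786.

\bibitem{Zh} X. Zhang, \emph{Domino shuffling height process and its hydrodynamic limit}, preprint, 2018.

\end{thebibliography}

\end{document}
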